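\documentclass{amsart}
\usepackage{amssymb, mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title[Blow-ups of claw-free graphs]{All dense super-regular blow-ups of claw-free graphs are $e$-positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Replace the vertices of a graph $H$ by large cliques, its edges by complete bipartite graphs, and its non-edges by arbitrary super-regular pairs of density $1-p$. We prove that, for small fixed $p>0$, all the resulting graphs are $e$-positive if and only if $H$ is claw-free. Thus the recently disproved Stanley--Gasharov conjecture becomes true for such blow-ups, even with $e$-positivity in place of Schur positivity. When all ordinary blow-ups of $H$ are $e$-positive, every $p<1$ works. We also show that every claw-free graph becomes $e$-positive in expectation once each missing edge is added with high enough probability, depending only on the stability number.
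\end{abstract}
\maketitle

\section{Introduction}

The \emph{chromatic symmetric function} of a graph $G$, due to Stanley~\cite{Sta95}, is
\[
X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
\]
summed over the proper colorings $\kappa$ of $G$ by positive integers. We call $G$ \emph{$e$-positive}, or \emph{Schur positive}, if $X_G$ is a nonnegative combination of elementary symmetric functions, or of Schur functions. Which graphs are positive has been a basic question ever since.

The known general answers revolve around the claw $K_{1,3}$. Hikita~\cite{Hik24} proved that unit interval graphs are $e$-positive. Vailaya~\cite{Vai26} extended this to proper circular arc graphs. The preprint~\cite{CN26} extends it to all graphs with no induced claw and no induced net, as conjectured in~\cite{FHM19}. The \emph{net}, a triangle with a pendant edge at each vertex, is claw-free and not $e$-positive. For all claw-free graphs, the Stanley--Gasharov conjecture \cite[Conjecture~1.4]{Sta98} predicted Schur positivity. It was disproved in 2026 by Matherne and Morales~\cite{MM26} and by Prajapati~\cite{Pra26}; see also~\cite{WZZ26}. Graphs containing claws have been treated family by family. Examples are Wang's cycle-chords~\cite{Wang24}, the glued graphs of Tom and Vailaya~\cite{TV25}, and complete multipartite graphs~\cite{SWW26}.

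We show that there is a natural setting in which claw-freeness is exactly the condition for $e$-positivity. Let $H$ be a graph on $[h]$ and let $\mu\in\mathbb N^h$. The \emph{blow-up} $H_\mu$ consists of disjoint cliques $V_1,\dots,V_h$ of sizes $\mu_1,\dots,\mu_h$, with $V_i$ completely joined to $V_j$ whenever $ij\in E(H)$. Let $0<p<1$. An \emph{$(\varepsilon,p)$-blow-up} of $H$ is a graph obtained from some $H_\mu$ by adding edges so that, for all distinct nonadjacent $i,j\in[h]$,
\begin{itemize}
\item the number of non-edges between any $X\subseteq V_i$ and $Y\subseteq V_j$ differs from $p|X||Y|$ by at most $\varepsilon\mu_i\mu_j$, and
\item every vertex of $V_i$ has between $(p-\varepsilon)\mu_j$ and $(p+\varepsilon)\mu_j$ non-neighbors in $V_j$.
\end{itemize}
This is the two-sided form of the super-regularity in the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS97}. We say that $H$ is \emph{robustly $e$-positive at $p$} if for every $\delta>0$ there are $\varepsilon>0$ and $n_0$ such that every $(\varepsilon,p)$-blow-up of $H$ with $n\ge n_0$ vertices and with all $\mu_i\ge\delta n$ is $e$-positive. Robust Schur positivity is defined likewise.

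Our main result, Theorem~\ref{thm:main} together with Corollary~\ref{cor:iff}, is that
\begin{quote}
\emph{a graph is robustly $e$-positive at some $p$ if and only if it is claw-free.}
\end{quote}
Any $p$ below a threshold depending only on the stability number will do. For the graphs of \cite{Hik24,Vai26,CN26}, any $p<1$ will do. We also determine which $e$-coefficients are nonzero. The result is deterministic, and it tolerates adversarial changes to linearly many of the added edges at every vertex. It does not characterize all $e$-positive graphs, and we make no attempt to optimize the constants.

Section~\ref{sec:pre} fixes the notation. In Section~\ref{sec:exp} we reduce positivity in all degrees to finitely many inequalities, and deduce $e$-positivity in expectation, see Theorem~\ref{thm:exp}. In Section~\ref{sec:main} we pass from the expectation to every super-regular blow-up. Section~\ref{sec:conj} poses a conjecture on the threshold.

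\section{Preliminary}\label{sec:pre}

For real polynomials, $f\le g$ means that $g-f$ has nonnegative coefficients. We write $\trianglelefteq$ for the dominance order, $\lambda'$ for the conjugate of $\lambda$, and $\alpha(G)$ for the largest size of a stable set of $G$.

Fix $r\ge2$, and let $\Lambda_r=\mathbb R[e_1,\dots,e_r]$ be the ring of symmetric polynomials in $y_1,\dots,y_r$. Partitions indexing its monomial basis $m_\lambda$ are regarded as vectors in $\mathbb N^r$. Put
\[
\langle\lambda\rangle=\sum_i(i-1)\lambda_i=\sum_j\binom{\lambda_j'}2,
\qquad
\hgt(\lambda,\nu)=\langle\nu\rangle-\langle\lambda\rangle=\sum_{k=1}^{r-1}\sum_{i\le k}(\lambda_i-\nu_i)
\quad(\nu\trianglelefteq\lambda).
\]
Recall that $e_{\lambda'}-m_\lambda$ is a nonnegative combination of the $m_\nu$ with $\nu\triangleleft\lambda$, and hence a linear combination of the $e_{\nu'}$ with $\nu\triangleleft\lambda$. For $\beta\in\mathbb N^r$ let $M_\beta=\sum_{\sigma\in S_r}y^{\sigma\beta}$. Then $M_\lambda/m_\lambda$ is an integer between $1$ and $r!$, and
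\begin{equation}\label{eq:prod}
M_\beta M_\kappa=\sum_{\sigma\in S_r}M_{\beta+\sigma\kappa}.
\end{equation}
If $\beta$ and $\kappa$ are partitions, then the decreasing rearrangement of $\beta+\sigma\kappa$ is dominated by $\beta+\kappa$.

Treat the vertices of a graph $G$ with $\alpha(G)\le r$ as commuting variables. Let $\Psi_G$ be the ring homomorphism on $\Lambda_r$ sending $e_k$ to $\sum_S\prod_{v\in S}v$, where $S$ runs over the stable $k$-sets. The following observation is from~\cite{Sta98}.

\begin{proposition}[Stanley]\label{prop:Sta}
If $\lambda$ has at most $r$ parts, then $[e_\lambda]X_G$ is the coefficient of $\prod_{v\in V(G)}v$ in $\Psi_G(m_\lambda)$. Otherwise it is zero.
\end{proposition}

Indeed, one applies $\Psi_G$ to the identity $\prod_i\sum_ke_k(y)x_i^k=\sum_\lambda m_\lambda(y)e_\lambda(x)$. We need two more known results, \cite[Proposition~1.5]{Sta98} and the main theorem of~\cite{CS07}.

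\begin{proposition}[Stanley]\label{prop:nice}
If a Schur positive graph has a stable partition of some type, then it has one of every type dominated by it.
\end{proposition}

\begin{theorem}[Chudnovsky and Seymour]\label{thm:CS}
The independence polynomial of a claw-free graph has only real roots.
\end{theorem}

From now on $H$ is a graph on $[h]$ with $\alpha(H)=r\ge2$; complete graphs are trivial for our purposes. Write $s^I=\prod_{i\in I}s_i$, and define $\Psi_p\colon\Lambda_r\to\mathbb R[s_1,\dots,s_h]$ by
\[
\Psi_p(e_k)=p^{\binom k2}\sum_{I\text{ stable in }H,\ |I|=k}s^I.
\]
Add each missing edge to $H_\mu$ independently with probability $1-p$. A stable $k$-set survives with probability $p^{\binom k2}$, independently for disjoint sets. So Proposition~\ref{prop:Sta} shows that the expected $e_\lambda$-coefficient of the resulting graph is
\begin{equation}\label{eq:exp}
\mu!\,[s^\mu]\Psi_p(m_\lambda),\qquad\text{where }\mu!=\mu_1!\dotsm\mu_h!.
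\end{equation}

\section{Establishing $e$-positivity in expectation}\label{sec:exp}

The pairs $(\nu,\lambda)$ of partitions with $\nu\trianglelefteq\lambda$ are the lattice points of a rational polyhedral cone. By Gordan's lemma they form a finitely generated monoid. Fix a finite generating set, and let $(\nu^1,\lambda^1),\dots,(\nu^g,\lambda^g)$ be its members with $\nu^i\ne\lambda^i$.

\begin{lemma}\label{lem:test}
For all positive integers $K_1,\dots,K_g$ and every $C\ge1$, there is a number $D=D(K,C)\ge\max_iK_i|\lambda^i|$ with the following property. Let $\Phi$ be a homomorphism from $\Lambda_r$ to a real polynomial ring such that
\begin{align}
&0\le\Phi(M_\nu)\le C|\lambda|^r\,\Phi(M_\lambda)&&\text{whenever $\nu\trianglelefteq\lambda$ and $1\le|\lambda|\le D$,}\label{T1}\\
&4\,r!\,\Phi(M_{K_i\nu^i})\le\Phi(M_{K_i\lambda^i})&&\text{for $1\le i\le g$.}\label{T2}
\end{align}
Then $\Phi(M_\lambda)\ge0$ for every $\lambda$. Moreover, if $\nu\trianglelefteq\lambda$, then every monomial occurring in $\Phi(M_\nu)$ occurs in $\Phi(M_\lambda)$.
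\end{lemma}

\begin{proof}
Put $A=\sum_iK_i\hgt(\lambda^i,\nu^i)$ and $b=2^{1/A}$. Choose an integer $R\ge2A$ with
\begin{equation}\label{eq:R}
C(2Rr^2)^r\,r!\,b^{-R}<1/2,
\end{equation}
and take $D$ to be the larger of $2Rr^2$ and $\max_iK_i|\lambda^i|$.

We use induction on $|\lambda|$, and for fixed $|\lambda|$ upward induction in the dominance order. We may assume $|\lambda|>D$. Fix a monomial, and let $c(\beta)$ be its coefficient in $\Phi(M_\beta)$. Then $c(\nu)\ge0$ for $\nu\triangleleft\lambda$. It suffices to assume $c(\lambda)\le0$ and deduce that $c(\nu)=0$ for all $\nu\trianglelefteq\lambda$. Let
\[
N=\max\bigl(\{0\}\cup\{c(\nu)\,b^{\hgt(\lambda,\nu)}\colon\nu\trianglelefteq\lambda\}\bigr).
\]

Call $\lambda_k-\lambda_{k+1}$ the $k$th \emph{gap} of $\lambda$, where $\lambda_{r+1}=0$, and call $k$ \emph{wide} if this gap is at least $2R$. Let $\kappa$ be obtained from $\lambda$ by reducing every wide gap to $R$, and let $\beta=\lambda-\kappa$. Then $1\le|\kappa|\le2Rr^2$, and $\beta$ is a partition whose gaps are at least $R$ at the wide indices and zero elsewhere. By induction, $\Phi(M_\beta)\ge0$.

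If $\sigma\in S_r$ preserves $[k]$ for all wide $k$, then $\beta+\sigma\kappa=\sigma\lambda$. Suppose that $\sigma$ moves $[k]$ for some wide $k$. Then any $k$ entries of $\beta+\sigma\kappa$ sum to at most $\lambda_1+\dots+\lambda_k-R$: the loss comes from $\sigma\kappa$ for the first $k$ entries, and from $\beta$ for any other choice. Hence
\begin{equation}\label{eq:top}
0\le\sum_\sigma c(\beta+\sigma\kappa)\le c(\lambda)+r!\,b^{-R}N,
\end{equation}
where the first inequality follows from \eqref{eq:prod} and \eqref{T1}. If $N=0$ we are done. Otherwise $N$ is attained at some $\nu\triangleleft\lambda$, and we derive a contradiction.

Suppose first that $\hgt(\lambda,\nu)<A$. The gaps of $\nu$ and $\lambda$ then differ by at most $2A\le R$, so $\pi=\nu-\beta$ is a partition, and $\pi\trianglelefteq\kappa$. Multiply \eqref{T1} for the pair $(\pi,\kappa)$ by $\Phi(M_\beta)$. Using \eqref{eq:prod}, \eqref{eq:top} and \eqref{eq:R}, we get
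\[
N/2<c(\nu)\le\sum_\sigma c(\beta+\sigma\pi)\le C|\kappa|^r\sum_\sigma c(\beta+\sigma\kappa)<N/2.
\]

Suppose next that $\hgt(\lambda,\nu)\ge A$. In an expression of $(\nu,\lambda)$ as a sum of generators, some $(\nu^i,\lambda^i)$ occurs at least $K_i$ times. Thus $\gamma=\nu-K_i\nu^i$ is a partition, $\gamma+K_i\lambda^i\trianglelefteq\lambda$, and $\hgt(\lambda,\gamma+K_i\lambda^i)\ge\hgt(\lambda,\nu)-A$. The maximality of $\nu$ gives $c(\gamma+K_i\sigma\lambda^i)\le b^Ac(\nu)=2c(\nu)$ for every $\sigma$. Multiplying \eqref{T2} by $\Phi(M_\gamma)\ge0$, we get $4\,r!\,c(\nu)\le2\,r!\,c(\nu)$, which is impossible.
\end{proof}

Call $p$ \emph{admissible} for $H$ if, for some $K$ and $C$ and for $D=D(K,C)$, the map $\Psi_p$ satisfies \eqref{T1} with $C/2$ in place of $C$, and \eqref{T2} with $8$ in place of $4$. The next two lemmas supply admissible values.

\begin{lemma}\label{lem:claw}
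There is $p_0(r)\in(0,1)$ such that every $0<p\le p_0(r)$ is admissible for every claw-free graph $H$ with $\alpha(H)=r$.
\end{lemma}

\begin{proof}
We start with the usual Kempe chain argument. The symmetric difference of two stable sets of $H$ induces a union of paths and even cycles. Fix the multiset union of the two sets. If $t$ of these components have odd order and $t'$ have even order, then the corresponding monomial has coefficient $2^{t'}\binom{t}{(t+k-l)/2}$ in $\Psi_1(e_ke_l)$. Hence $\Psi_1(e_{k+1}e_{l-1})\le\Psi_1(e_ke_l)$ for $k\ge l$. It follows that
\[
0\le\Psi_1(e_{\nu'})\le\Psi_1(e_{\lambda'})\qquad\text{for }\nu\trianglelefteq\lambda.
\]

Take all $K_i=1$ and $C=2$, so that $D$ depends only on $r$. Since $\Psi_p(e_{\nu'})=p^{\langle\nu\rangle}\Psi_1(e_{\nu'})$, there is a number $a$ depending only on $r$ such that
\[
(1-ap)\,p^{\langle\lambda\rangle}\Psi_1(e_{\lambda'})\le\Psi_p(m_\lambda)\le(1+ap)\,p^{\langle\lambda\rangle}\Psi_1(e_{\lambda'})
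\qquad\text{for }|\lambda|\le D.
\]
For small $p$ and $|\lambda|\le D$, this gives $\Psi_p(M_\lambda)\ge0$, and $8\,r!\,\Psi_p(M_\nu)\le\Psi_p(M_\lambda)$ for all $\nu\triangleleft\lambda$.
\end{proof}

\begin{lemma}\label{lem:heat}
If every blow-up $H_\mu$ is $e$-positive, then every $0<p<1$ is admissible for $H$.
\end{lemma}

\begin{proof}
By \eqref{eq:exp}, the hypothesis says that $\Psi_1(m_\lambda)\ge0$ for all $\lambda$. Write $F_\lambda=\Psi_p(M_\lambda)$. Constants $C_1,C_2,\dots$ may depend on $H$ and $p$.

\emph{Step 1. We have $0\le F_\nu\le C_1n^rF_\lambda$ whenever $\nu\trianglelefteq\lambda$ and $n=|\lambda|\ge1$.}

The derivation
\[
\mathcal L=\sum_{i<j}\frac{y_iy_j}{y_i-y_j}\Bigl(\frac{\partial}{\partial y_i}-\frac{\partial}{\partial y_j}\Bigr)
\]
satisfies $\mathcal Le_k=-\binom k2e_k$. So $\Psi_p=\Psi_1\circ\exp(t\mathcal L)$ with $t=-\log p$. Its $(1,2)$-summand multiplies $(y_1y_2)^b$ by $-b$, and for $a>b$ it sends $y_1^ay_2^b+y_1^by_2^a$ to
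\[
-b\,(y_1^ay_2^b+y_1^by_2^a)+(a-b)\sum_{0<j<a-b}y_1^{a-j}y_2^{b+j}.
\]
Therefore $\mathcal Lm_\lambda=-\langle\lambda\rangle m_\lambda+\sum_{\nu\triangleleft\lambda}q(\lambda,\nu)m_\nu$ with $q(\lambda,\nu)\in\mathbb N$. Here $q(\lambda,\nu)\ge1$ if $\nu$ arises from $\lambda$ by one \emph{transfer} $(a,b)\mapsto(a-j,b+j)$. The coefficient of $m_\nu$ in $\exp(t\mathcal L)m_\lambda$ is thus
\[
P_t(\lambda,\nu)=\sum_{\lambda=\kappa^0\triangleright\dots\triangleright\kappa^J=\nu}t^J\prod_{i=1}^Jq(\kappa^{i-1},\kappa^i)\int\exp\Bigl(-t\sum_{i=0}^J\tau_i\langle\kappa^i\rangle\Bigr)d\tau,
\]
where the integral is over the simplex $\tau_i\ge0$, $\sum\tau_i=1$, of volume $1/J!$.

Both $J$ and $\langle\kappa^i\rangle$ are at most $rn$. So for $t'=t/(2n)$ we have $P_{t-t'}\ge(1-\frac1{2n})^{rn}P_t\ge2^{-r}P_t\ge0$ entrywise. Any $\nu\trianglelefteq\lambda$ can be reached from $\lambda$ by fewer than $r$ transfers, each making one more part correct. Hence $P_{t'}(\lambda,\nu)\ge n^{-r}/C_2$. Consequently
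\[
P_t(\lambda,\kappa)\ge P_{t'}(\lambda,\nu)P_{t-t'}(\nu,\kappa)\ge(2n)^{-r}P_t(\nu,\kappa)/C_2
\]
for every $\kappa$. Applying $\Psi_1$ completes Step~1, which gives the required form of \eqref{T1}.

\emph{Step 2. For positive $s_1,\dots,s_h$, there are positive $y_1,\dots,y_r$ with $y_{i+1}<py_i$ such that $\Psi_p(f)(s)=f(y)$ for all $f\in\Lambda_r$.}

The claw is not $e$-positive, so $H$ and its blow-ups are claw-free. Apply Theorem~\ref{thm:CS} to the blow-ups. By scaling and continuity, there are positive $a_1,\dots,a_r$ with $\Psi_1(e_k)(s)=e_k(a)$ for all $k$. What remains is a classical interlacing argument. Let
\[
B_j(z)=\sum_k(-1)^kp^{\binom k2}e_k(a_1,\dots,a_j)z^{j-k}.
\]
Suppose that $B_{j-1}$ has positive roots $y_1,\dots,y_{j-1}$ with $y_{i+1}<py_i$. Then
\[
B_j(z)=z\prod_i(z-y_i)-a_j\prod_i(z-py_i)
\]
has sign $(-1)^i$ at $y_i$ and at $py_i$, and sign $(-1)^j$ at $0$. It therefore has a root in each of the intervals $(y_1,\infty),(y_2,py_1),\dots,(0,py_{j-1})$. These roots are separated in the same way. By induction, the roots of $B_r$ are as required.

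\emph{Step 3. For fixed $\nu\triangleleft\lambda$, there is $K\ge1$ with $8\,r!\,F_{K\nu}\le F_{K\lambda}$.}

We turn a pointwise inequality into a coefficientwise one by taking powers, in the spirit of Handelman~\cite{Han85}. Let $L\ge2$, $F=F_{L\lambda}=\sum_bf_bs^b$ and $G=F_{L\nu}$. Each of $F$ and $G$ has at most $T=(L|\lambda|+1)^h$ terms. By Step~2, $G(s)\le r!\,p^LF(s)$ for positive $s$. So every term $g_as^a$ of $G$ satisfies
\[
g_as^a\le\zeta\max_bf_bs^b\quad\text{for all positive $s$, where }\zeta=r!\,p^LT.
\]
Take logarithms and apply linear programming duality. We obtain rational numbers $\theta_b\ge0$ with $\sum\theta_b=1$, $\sum\theta_bb=a$ and $g_a\le\zeta\prod f_b^{\theta_b}$. If $d$ is a common denominator of these numbers for all $a$, then $(g_as^a)^d\le\zeta^dF^d$ coefficientwise.

Expand $G^j$ into at most $T^j$ products of terms. In each product, collect equal terms into groups of $d$. Fewer than $dT$ factors are left over, and by Step~1 each is at most $C_1(L|\lambda|)^rF$. With \eqref{eq:prod} this gives
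\[
F_{jL\nu}\le G^j\le c_L(\zeta T)^jF^j,
\]
where $c_L$ does not depend on $j$. On the other hand, \eqref{eq:prod} and Step~1 give $F_{l\lambda}^2\le r!\,C_1(2l|\lambda|)^rF_{2l\lambda}$ for all $l\ge1$. For $j=2^k$ it follows that
\[
F^j\le\prod_{i=1}^k\bigl(r!\,C_1(2^iL|\lambda|)^r\bigr)^{j/2^i}F_{jL\lambda}\le\bigl(C_3(L|\lambda|)^r\bigr)^jF_{jL\lambda}.
\]
Choose $L$ so large that $\zeta TC_3(L|\lambda|)^r\le1/2$, and then take $k$ large. This proves Step~3, which gives the required form of \eqref{T2}.
\end{proof}

\begin{theorem}\label{thm:exp}
Let $H$ be a claw-free graph with $\alpha(H)=r$, and let $0<p\le p_0(r)$. If $G$ is obtained from $H$ by adding each missing edge independently with probability $1-p$, then the expectation of $X_G$ is $e$-positive.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:test} and~\ref{lem:claw} with \eqref{eq:exp} for $\mu=(1,\dots,1)$.
\end{proof}

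To pass to individual graphs, we let the weights of the stable sets vary. Let $\mathcal I$ be the family of stable sets of $H$ with at least two elements. Take variables $z_I$ for $I\in\mathcal I$, put $z_I=0$ for $|I|=1$, and define
\[
\Psi_{p,z}(e_k)=p^{\binom k2}\sum_{I\text{ stable},\ |I|=k}(1+z_I)s^I,
\qquad
c_{\lambda\mu}(z)=[s^\mu]\Psi_{p,z}(m_\lambda).
\]

\begin{proposition}\label{prop:mix}
Let $p$ be admissible for $H$. There is a constant $B$ such that, whenever $|\lambda|=|\mu|=n$, the polynomial $c_{\lambda\mu}(z)$ is a nonnegative linear combination of products
\begin{equation}\label{eq:P}
\prod_{m=1}^n(1+\theta_mz_{I_m}),\qquad I_m\in\mathcal I,\quad\theta_m=\pm B.
\end{equation}
It is nonzero if and only if $H_\mu$ has a stable partition of type $\lambda'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:test} applied to $\Psi_p$, the polynomials $\Psi_p(m_\lambda)$ and $\Psi_p(e_{\lambda'})$ involve the same monomials, and these include the monomials of $\Psi_p(e_{\nu'})$ for all $\nu\trianglelefteq\lambda$. Hence $c_{\lambda\mu}(z)$ vanishes identically unless $s^\mu$ occurs in $\Psi_p(e_{\lambda'})$, in which case $c_{\lambda\mu}(0)>0$. This is the last assertion.

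Take new variables $u_I^\pm$ for $I\in\mathcal I$, let $U$ be their sum, and put $u_I^\pm=0$ for $|I|=1$. For $\tau>0$ define
\[
\Phi(e_k)=p^{\binom k2}\sum_{I\text{ stable},\ |I|=k}U^{k-1}\bigl(U+\tau(u_I^+-u_I^-)\bigr)s^I.
\]
As $\tau\to0$, the polynomial $\Phi(M_\lambda)$ tends to $U^{|\lambda|}\Psi_p(M_\lambda)$. By the first paragraph it involves no monomial absent from this limit. So we can fix $\tau>0$ such that
\[
\tfrac34\,U^{|\lambda|}\Psi_p(M_\lambda)\le\Phi(M_\lambda)\le\tfrac32\,U^{|\lambda|}\Psi_p(M_\lambda)
\qquad\text{for }|\lambda|\le D.
\]
Then $\Phi$ satisfies \eqref{T1} and \eqref{T2}, so $\Phi(m_\lambda)\ge0$ for every $\lambda$. Finally put $B=|\mathcal I|/\tau$ and substitute $u_I^\pm=(1\pm Bz_I)/(2|\mathcal I|)$. This turns $U$ into $1$ and $\Phi$ into $\Psi_{p,z}$.
\end{proof}

\section{Establishing the $e$-positivity of super-regular blow-ups}\label{sec:main}

Let $G$ be an $(\varepsilon,p)$-blow-up of $H$ with $n$ vertices and all $\mu_i\ge\delta n$. In this section $C$ and $c$ denote positive constants that depend only on $H$, $p$, $\delta$ and $B$, and may change from line to line. Put $\varepsilon_1=\varepsilon^{1/4}$.

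A set $S$ of vertices has \emph{type} $I$ if it consists of one vertex from each $V_i$ with $i\in I$. For $S$ of type $I\in\mathcal I$, define $\eta(S)$ by
\[
p^{\binom{|S|}2}\bigl(1+\eta(S)\bigr)=
\begin{cases}1,&\text{if $S$ is stable in $G$,}\\0,&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:eta}
Let $S,S_1,\dots,S_j$ range over the sets of given types $I,I_1,\dots,I_j\in\mathcal I$.
\begin{enumerate}
\item $\bigl|\sum_S\eta(S)\prod_{v\in S}f(v)\bigr|\le C\varepsilon_1n^{|I|}$ for every $f\colon V(G)\to[-1,1]$.
\item $\bigl|\sum_{S\ni v}\eta(S)\bigr|\le C\varepsilon_1n^{|I|-1}$ for every vertex $v$.
\item $\bigl|\sum\eta(S_1)\dotsm\eta(S_j)\bigr|\le(C\varepsilon_1^{1/h^2})^jn^{|I_1|+\dots+|I_j|}$, where the sum is over pairwise disjoint $S_1,\dots,S_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\{i,l\}\in\mathcal I$, consider the matrix $\xi(u,v)=\eta(\{u,v\})$ on $V_i\times V_l$. Its entries are bounded by $1/p$, and its row and column sums by $C\varepsilon n$. Also $|\sum\xi(u,v)f(u)g(v)|\le C\varepsilon n^2$ whenever $|f|,|g|\le1$. Its operator norm therefore satisfies
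\[
\|\xi\|^4\le\sum_{u',v'}\xi(u',v')\sum_{u,v}\xi(u,v)\xi(u,v')\xi(u',v)\le C\varepsilon n^4.
\]
Expand $\eta(S)=\prod_{\{u,v\}\subseteq S}(1+\xi(u,v))-1$ as a sum over the nonempty sets $F$ of pairs in $I$.

For (1), choose a pair in $F$, fix the other vertices of $S$, and use $\|\xi\|\le C\varepsilon_1n$. The same proves (2), unless all pairs in $F$ contain the class of $v$. In that case the sum factors into row sums.

For (3), there are at most $C^j$ choices of $F_1,\dots,F_j$. In each, some pair $\{i,l\}$ lies in $j'\ge j/h^2$ of the sets $F_t$. Fix all vertices except those in $V_i$ and $V_l$ of the corresponding sets $S_t$. The remaining sum has the form $\langle f,\xi^{\otimes j'}g\rangle$. Here $f$ and $g$ are functions on $V_i^{j'}$ and $V_l^{j'}$, bounded by $C^j$, which absorb the other factors and the disjointness conditions. This is at most $C^j(C\varepsilon_1n)^{j'}n^{j'}$ in absolute value.
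\end{proof}

Define a linear functional $\mathcal E$ on polynomials in the variables $z_I$ by
\[
\mathcal E(z_{I_1}\dotsm z_{I_j})=\prod_{i=1}^h\frac{(\mu_i-d_i)!}{\mu_i!}\sum\eta(S_1)\dotsm\eta(S_j),
\]
where the sum is as in Lemma~\ref{lem:eta}(3) and $d_i$ is the number of $t$ with $i\in I_t$. The value is zero if some $d_i>\mu_i$. The map $\Psi_G$ is obtained from $\Psi_{p,z}$ by substituting $\sum_S\eta(S)\prod_{v\in S}v$ for each $z_Is^I$, and $\sum_{v\in V_i}v$ for each remaining $s_i$. So Proposition~\ref{prop:Sta} gives the exact formula
\begin{equation}\label{eq:exact}
[e_\lambda]X_G=\mu!\;\mathcal E\bigl(c_{\lambda\mu}(z)\bigr).
\end{equation}

The next lemma controls a signed partition function through the Taylor series of its logarithm; see~\cite{Bar16} for this general strategy. Our weights are not small, so convergence has to come from cancellation.

\begin{lemma}\label{lem:cluster}
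If $\varepsilon$ is small enough and $n$ is large enough, in terms of $H$, $p$, $\delta$ and $B$, then $\mathcal E(P)>0$ for every product $P$ of the form \eqref{eq:P}.
\end{lemma}

\begin{proof}
A \emph{matching} is a set of pairs $(m,S)$, with $m\in[n]$ and $S$ of type $I_m$, in which the indices $m$ are distinct and the sets $S$ are disjoint. For $\gamma\in(0,\infty)^h$ put
\[
\omega(m,S)=\frac{\theta_m\eta(S)}{\prod_{i\in I_m}\gamma_i},
\qquad
\Xi_\gamma(x)=\sum_{\mathcal M\text{ a matching}}\ \prod_{(m,S)\in\mathcal M}x\,\omega(m,S).
\]
Set $\omega(m,S)=0$ if $S$ does not have type $I_m$. Let $\Gamma_1,\dots,\Gamma_h$ be independent, where $\Gamma_i$ has the gamma distribution of shape $\mu_i+1$. Since $\mathbb E\,\Gamma_i^{-d}=(\mu_i-d)!/\mu_i!$ for $d\le\mu_i$, we have
\begin{equation}\label{eq:gamma}
\mathcal E(P)=\mathbb E\,\Xi_\Gamma(1).
\end{equation}

Call $\gamma$ \emph{good} if $\gamma_i\ge\mu_i/2$ for all $i$. Until Step~4 we fix a good $\gamma$. Then $|\omega(m,S)|\le Cn^{-|S|}$, and Lemma~\ref{lem:eta}(3) gives
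\begin{equation}\label{eq:coef}
\bigl|[x^j]\Xi_\gamma\bigr|\le\binom nj\varepsilon_2^j,\qquad\text{where }\varepsilon_2=C\varepsilon_1^{1/h^2}.
\end{equation}

\emph{Step 1. The expansion of $\log\Xi_\gamma(x)=\sum_{j\ge1}b_jx^j$.}

Given types $J_1,\dots,J_j\in\mathcal I$, a \emph{slot} is a pair $(t,i)$ with \emph{label} $t\in[j]$ and \emph{side} $i\in\{0\}\cup J_t$. A sequence of pairs $(m_t,S_t)$ with $S_t$ of type $J_t$ assigns to each slot a value, which lies in $[n]$ on side $0$ and in $V_i$ on side $i$. Sum $\sgn\sigma$ over the permutations $\sigma$ of the slots that preserve sides and values. The result is $1$ if the values on each side are distinct, and $0$ otherwise.

A \emph{diagram} on $[j]$ is a choice of types together with a side-preserving permutation $\sigma$ of the slots. Its \emph{weight} is $\sgn\sigma$ times the sum of $\prod_t\omega(m_t,S_t)$ over all assignments that are constant on the cycles of $\sigma$. Thus $\Xi_\gamma$ is the exponential generating function of weighted diagrams. Associate with a diagram the bipartite graph $\mathcal G$ whose nodes are the labels and the nontrivial cycles of $\sigma$, a label being adjacent to the cycles that contain one of its slots. Weights are multiplicative over the components of $\mathcal G$. So $j!\,b_j$ is the total weight of the connected diagrams on $[j]$.

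Let $k$ be the number of slots minus the number of cycles of $\sigma$, fixed points included. Counting assignments shows that the weight is at most
\begin{equation}\label{eq:trivial}
C^jn^{j-k}
\end{equation}
in absolute value. Among the permutations of $l$ objects, at most $\binom lkl^k$ have $l-k$ cycles. Since there are at most $(h+1)j$ slots, there are at most $C^jj^k$ diagrams with given $j$ and $k$. Finally,
\begin{equation}\label{eq:euler}
\sum_{a\in V(\mathcal G)}(\deg a-2)=2(k-j),
\end{equation}
so that $k\ge j-1$ for connected diagrams.

\emph{Step 2. For a connected diagram with $k<j+j/40$ and $(j,k)\ne(2,2)$, the bound \eqref{eq:trivial} improves by a factor $\varepsilon_1^{j/40}$.}

For $j=1$ this follows from Lemma~\ref{lem:eta}(1), so let $j\ge2$. Suppose first that at least $j/40$ labels have degree $1$ in $\mathcal G$. Fix the values of the nontrivial cycles, and sum over the remaining slots of each such label separately. Each sum gains a factor $C\varepsilon_1$, by Lemma~\ref{lem:eta}(1) if the shared slot is on side $0$, and by Lemma~\ref{lem:eta}(2) otherwise.

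Now suppose that fewer than $j/40$ labels have degree $1$. Then $j\ge3$. By \eqref{eq:euler}, the sum of $\deg a-2$ over the nodes of degree at least $3$ is less than $3j/40$. Call a label \emph{plain} if all nodes within distance $2$ of it have degree $2$. Charge every other label to a nearest node of degree $d\ne2$. Such a node is charged at most $d+1$ times, and $d+1\le4(d-2)$ for $d\ge3$. So fewer than $2j/40+12j/40<j/2$ labels are not plain.

A plain label has at most four other plain labels within distance $4$. We may therefore select at least $j/10$ plain labels at pairwise distances greater than $4$. Fix the values of all cycles containing no slot of a selected label. Since $\mathcal G$ is connected and $j\ge3$, no plain label lies on a $4$-cycle of $\mathcal G$. Hence each unselected label has at most one slot whose value is not fixed. The remaining sum thus factors over the selected labels, and each factor is a sum of $\omega(m,S)$ against a product of functions of one slot each. By Lemma~\ref{lem:eta}(1), each factor gains $C\varepsilon_1$.

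\emph{Step 3. A lower bound for good $\gamma$.}

Since $j!\ge(j/3)^j$, Steps~1 and~2 give
\[
|b_j|\le n\bigl(C\varepsilon_1^{1/40}\bigr)^j+\bigl(C(j/n)^{1/40}\bigr)^j+C\cdot\mathbf 1_{j=2}
\qquad\text{for }j\le n.
\]
Fix $\rho\in(0,1)$ with $C\rho^{1/40}\le1/4$ for this constant $C$. Note that $\rho$ does not depend on $\varepsilon$. The real polynomial $Q(x)=\sum_{j\le\rho n}b_jx^j$ satisfies $|Q(x)|\le\varepsilon_3n+C$ on the complex disc $|x|\le2$, where $\varepsilon_3\to0$ as $\varepsilon\to0$.

The series $\Xi_\gamma$ and $\exp Q$ agree in all degrees $j\le\rho n$. Bound their other coefficients by \eqref{eq:coef} and by Cauchy's estimate, respectively. This gives
\[
\bigl|\Xi_\gamma(1)-\exp Q(1)\bigr|\le2^{-\rho n}\bigl((1+2\varepsilon_2)^n+2\exp(\varepsilon_3n+C)\bigr).
\]
For small $\varepsilon$ and large $n$, we conclude that
\begin{equation}\label{eq:good}
\Xi_\gamma(1)\ge\tfrac12\exp(-\varepsilon_3n-C).
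\end{equation}

\emph{Step 4. The remaining values of $\gamma$.}

Multiplying the density of $\Gamma_i$ by $\gamma_i^{-d_i}$ gives $(\mu_i-d_i)!/\mu_i!\le(3/\mu_i)^{d_i}$ times the gamma density of shape $\mu_i-d_i+1$. For matchings of size $j\le\delta n/4$ we have $d_i\le\mu_i/4$. In that case, under the new densities, $\gamma$ fails to be good with probability at most $h\exp(-cn)$, by the Chernoff bound. Group the matchings by their sets of indices $m$ and apply Lemma~\ref{lem:eta}(3), enlarging the constant in $\varepsilon_2$ if necessary. The contribution to \eqref{eq:gamma} of the values that are not good is then at most
\[
\sum_j\binom nj\varepsilon_2^j\bigl(h\exp(-cn)+\mathbf 1_{j>\delta n/4}\bigr)
\le(1+2\varepsilon_2)^n\bigl(h\exp(-cn)+2^{-\delta n/4}\bigr)
\]
in absolute value. For large $n$, the vector $\Gamma$ is good with probability at least $1/2$. Since $c$ and $\delta$ do not depend on $\varepsilon$, the contribution of \eqref{eq:good} dominates.
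\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $H$ be a graph with $\alpha(H)=r$, and let $0<p<1$. Suppose that
\begin{enumerate}
\item $H$ is claw-free and $p\le p_0(r)$, or
\item every blow-up $H_\mu$ is $e$-positive.
\end{enumerate}
Then for every $\delta>0$ there are $\varepsilon>0$ and $n_0$ such that every $(\varepsilon,p)$-blow-up $G$ of $H$ with $n\ge n_0$ vertices and all $\mu_i\ge\delta n$ is $e$-positive. Moreover, $[e_\lambda]X_G>0$ if and only if $H_\mu$ has a stable partition of type $\lambda'$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Sta} we may assume that $\lambda$ has at most $r$ parts. By Lemma~\ref{lem:claw} or Lemma~\ref{lem:heat}, the number $p$ is admissible. Proposition~\ref{prop:mix} writes $c_{\lambda\mu}(z)$ as a nonnegative combination of products \eqref{eq:P}, with $B$ independent of $\lambda$ and $\mu$, and says when this combination is nonzero. By Lemma~\ref{lem:cluster}, the functional $\mathcal E$ is positive on each product. Both assertions now follow from \eqref{eq:exact}.
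\end{proof}

Unit interval graphs, proper circular arc graphs and (claw, net)-free graphs form classes closed under blow-ups. They satisfy condition~(2) by \cite{Hik24}, \cite{Vai26} and \cite{CN26}, respectively. Our proofs do not otherwise use these results.

\begin{corollary}\label{cor:iff}
The following are equivalent for a graph $H$.
\begin{enumerate}
\item $H$ is claw-free.
\item $H$ is robustly $e$-positive at every sufficiently small $p>0$.
\item $H$ is robustly Schur positive at some $p\in(0,1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, (1) implies (2), and (2) clearly implies (3). Suppose that $H$ has an induced claw, fix $p$, and let $\delta=1/(100h)$. For large $n$, give each of the four classes of the claw at least $0.245n$ vertices, and each other class $\lceil\delta n\rceil$ vertices. For every $\varepsilon>0$ and all large $n$, adding edges at random yields an $(\varepsilon,p)$-blow-up $G$ with these class sizes.

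Let $\varepsilon$ be small. By Lemma~\ref{lem:eta}(1), any subsets of size at least $0.04n$ of the three leaf classes contain a stable transversal. Choosing triples greedily, we find a stable partition of type $3^t1^{n-3t}$ with $t=\lfloor n/5\rfloor$. This type dominates $2^{2t}1^{n-4t}$. However, all non-neighbors of the central class lie outside the four classes, in a set of at most $0.02n$ vertices. So every stable partition has at least $0.225n>n-4t$ singletons. By Proposition~\ref{prop:nice}, the graph $G$ is not Schur positive.
\end{proof}

Since $\varepsilon$ does not depend on $n$, we may plant a prescribed subgraph of linear size.

\begin{corollary}\label{cor:embed}
For every $r$ there is $C_r$ such that every $m$-vertex graph whose vertices can be covered by $r$ cliques is an induced subgraph of an $e$-positive graph with at most $C_rm$ vertices.
\end{corollary}

\begin{proof}
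Let $H$ be the edgeless graph on $r\ge2$ vertices. Its blow-ups satisfy $X_{H_\mu}=\mu!\,e_\mu$, so Theorem~\ref{thm:main}(2) applies with $p=1/2$ and $\delta=1/r$. Let $N\ge2m/\varepsilon$ be a sufficiently large constant multiple of $m$. Adding edges at random yields an $(\varepsilon/2,1/2)$-blow-up with all classes of size $N$. Planting the given graph, one clique in each class, changes at most $m$ pairs at each of $m$ vertices. The result is an $(\varepsilon,1/2)$-blow-up.
\end{proof}

\section{A conjecture on the threshold}\label{sec:conj}

Some restriction on $p$ is needed in Theorem~\ref{thm:exp}. In $\Lambda_3$ we have $m_{33}=e_{222}-3e_{321}+3e_{33}$. The net has $12$, $6$ and $0$ ordered stable partitions with block sizes $(2,2,2)$, $(3,2,1)$ and $(3,3)$, respectively. So its expected $e_{33}$-coefficient is
\[
12p^3-18p^4,
\]
which is negative for $p>2/3$. In contrast, the expected $e_{22}$-coefficient of the claw is $-2p^3$, which is negative for every $p>0$. Thus random edges can repair the net but never the claw.

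Our threshold $p_0(r)$ tends to zero as $r$ grows, because Lemma~\ref{lem:test} treats all $r!$ permutations alike. We expect that this dependence can be removed.

\begin{conjecture}
There is an absolute constant $p_0>0$ such that Theorem~\ref{thm:exp} and Theorem~\ref{thm:main}(1) hold with $p_0$ in place of $p_0(r)$.
\end{conjecture}

The net shows that such a constant is at most $2/3$.

\end{document}
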